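\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\TNS}{TNS}
\DeclareMathOperator{\rk}{rk}
\newcommand{\TT}{T\!T}
\newcommand{\HF}{H\!F}
\newcommand{\Tr}{\mathfrak{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title[The Hackbusch conjecture for arbitrary trees and dimensions]{The Hackbusch conjecture for arbitrary trees and arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hackbusch conjecture, tensor formats, hierarchical format, TT format, minimal cuts}
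\subjclass[2020]{15A69 (primary); 05C05, 05B35 (secondary)}

\begin{abstract}
The Hackbusch conjecture, proved by Buczy\'nska, Buczy\'nski and Micha{\l}ek, gives the largest rank needed to rewrite a hierarchical tensor of rank $r$ as a tensor train, when the tree is perfect and all factors have dimension at least $r$. We remove both assumptions. For every binary tree and all dimensions, the optimal tensor train rank is a min-cut width of the tree and satisfies an explicit recursion, although individual flattenings need not attain their minimal cuts. For the perfect tree with factors of any common dimension, we prove that the left to right ordering minimises all tensor train ranks simultaneously, and we compute each of them. Finally, we show that the min-cut formula is false if the rank bound may vary along the tree.
\end{abstract}
\maketitle

\section{Introduction}

Tensors of high order are usually stored in a format attached to a tree, see \cite{Ha}. The size of the encoding depends on the tree, so one wants to know the price of changing it. The most common target is the tensor train (TT) format \cite{Os}, where one is free to choose the order of the factors.

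Let $\Tr$ be a binary tree with a set $\LL$ of $n$ leaves, and attach a non-zero finite dimensional complex vector space $V_\ell$ to each leaf. For $A\subset\LL$ put $V_A=\bigotimes_{\ell\in A}V_\ell$. For $t\in V_\LL$, let $\rk_A t$ be the rank of $t$ as a matrix in $V_A\otimes V_{\LL\setminus A}$. If $\dn v$ denotes the set of leaves descending from a vertex $v$, the variety of tensor network states of rank $r$ is
\[
 \TNS_{\Tr,r}=\{t\in V_\LL : \rk_{\dn v}t\le r\text{ for all }v\}.
\]
For the perfect tree with $2^k$ leaves it is denoted $\HF(r,k)$. An ordering $\sigma$ of $\LL$, with initial segments $A_1\subset\dots\subset A_n$, defines
\[
 \TT_\sigma(r_1,\dots,r_{n-1})=\{t\in V_\LL:\rk_{A_j}t\le r_j\text{ for all }j\},
 \qquad \TT_\sigma(R)=\TT_\sigma(R,\dots,R).
\]

\begin{question}\label{q}
\begin{enumerate}
\item What is the least $R=\tau(\Tr)$ such that $\TNS_{\Tr,r}\subset\TT_\sigma(R)$ for some $\sigma$?
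\item For which $(r_1,\dots,r_{n-1})$ is $\HF(r,k)\subset\TT_\sigma(r_1,\dots,r_{n-1})$ for some $\sigma$?
\end{enumerate}
\end{question}

Bounds for such conversions go back to \cite{GrH}. Answering \cite[Conj.~12.7]{Ha}, Buczy\'nska, Buczy\'nski and Micha{\l}ek \cite{BBM} proved that $\tau=r^{\lceil k/2\rceil}$ for the perfect tree, provided that $\dim V_\ell\ge r$ for all $\ell$. (They also bound the ranks at single leaves of the train, which is automatic when $R\ge r$.) Under the same assumption, Buczy\'nska \cite{Bu} treated almost perfect trees and showed that every flattening rank of a general tensor in $\TNS_{\Tr,r}$ is given by a minimal cut; see also \cite{SFB}. Garz\'on Mora and Haase \cite{GMH} gave upper bounds for containments between arbitrary trees with a prescribed matching of the leaves.

The assumption $\dim V_\ell\ge r$ excludes, for instance, systems of qubits with $r>2$. Without it, flattening ranks are instances of quantum max-flow. This equals the minimal cut when all capacities are powers of one integer \cite[Thm~3.8]{CFS}, but not in general \cite{CFS,GLS}, and not even in $\TNS_{\Tr,3}$ (Example~\ref{ex}). Our first result says that this failure never affects $\tau$.

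Put $d_\ell=\min(r,\dim V_\ell)$ and $d(A)=\prod_{\ell\in A}d_\ell$. Give the edge at a leaf $\ell$ capacity $d_\ell$, and all other edges capacity $r$. Let $\kappa(A)$ be the least product of capacities of a set of edges separating $A$ from $\LL\setminus A$, and put
\[
 \omega(\Tr)=\min_\sigma\max_j\kappa(A_j).
\]
A vertex $v$ of degree three splits $\LL$ into three \emph{branches} $B_1,B_2,B_3$, each the set of leaves of a smaller binary tree. Define
\[
 \xi_v(A)=\prod_{i=1}^3\min\bigl(r,d(A\cap B_i)\bigr),\qquad
 s_v=\min_{\LL=A\sqcup\{p\}\sqcup C}\max\bigl(\xi_v(A),\xi_v(C)\bigr),\qquad
 \beta_v=\min_i\tau(B_i).
\]

\begin{thm}\label{thm_trees}
For every binary tree, every $r$ and all dimensions of the spaces $V_\ell$, we have $\tau(\Tr)=\omega(\Tr)$. If $n\ge3$, then
\begin{equation}\label{eq_rec}
 \tau(\Tr)=\max_v\ \max\bigl(s_v,\ \beta_v\min(\beta_v,r)\bigr),
\end{equation}
where $v$ runs over the vertices of degree three.
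\end{thm}

\begin{cor}\label{cor_large}
Suppose $\dim V_\ell\ge r\ge2$ for all $\ell$. Then $\tau(\Tr)=r^{e(\Tr)}$, where $e(\Tr)=n-1$ for $n\le2$, and $e(\Tr)=1+\max_v\min_i e(B_i)$ otherwise. The largest value of $e$ among trees with $n\ge2$ leaves is $1+\lfloor\log_3(n/2)\rfloor$.
\end{cor}

So perfect trees, with exponent $\lceil\log_4n\rceil$, are not the hardest to convert. For them we can answer the finer Question~\ref{q}(2). Suppose $\dim V_\ell=d$ for all $\ell$. For $h\ge0$ and $j\in\mathbb Z$ put
\[
 c_h=\min\bigl(r,d^{2^h}\bigr),\qquad
 N(j)=\min\bigl\{c_{h_1}\cdots c_{h_q} : j=\pm2^{h_1}\pm\dots\pm2^{h_q}\bigr\},
\]
so that $N(0)=1$. If $d\ge r$, then $\log_rN(j)$ is the least number of terms in a signed binary expansion of $j$.

\begin{thm}\label{thm_perfect}
Let $d,r\ge2$ be arbitrary and $n=2^k$. Then $\HF(r,k)\subset\TT_\sigma(r_1,\dots,r_{n-1})$ for some ordering $\sigma$ if and only if
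\[
 r_j\ge N\bigl(\min(j,n-j)\bigr)\quad\text{for all }j.
\]
In this case the containment holds for the left to right ordering.
\end{thm}

Thus no reordering lowers even one TT rank of a general hierarchical tensor. In particular, the left to right ordering also minimises the storage $d\sum_jr_{j-1}r_j$.

\begin{cor}\label{cor_formula}
Let $m=2^{h_0}$ be the least power of two with $d^m\ge r$. For the perfect tree with $2^k$ leaves, $\tau=d^{2^{k-1}}$ if $1\le k\le h_0$, while for $k\ge h_0$
\[
 \tau=\begin{cases}
 r^{(k-h_0)/2}\,d^{\lfloor m/2\rfloor}&\text{if $k-h_0$ is even},\\[2pt]
 r^{(k-h_0-1)/2}\,\max\limits_{0\le j\le m}\min(d^j,rd^{m-j})&\text{if $k-h_0$ is odd}.
 \end{cases}
\]
\end{cor}

The theorem of \cite{BBM} is the case $h_0=0$. One may also replace $r$ by a function $f$ prescribing a rank bound for each edge, and use its values as capacities. It is natural to hope that $\tau=\omega$ in this generality, but that is false.

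\begin{prop}\label{prop_counter}
There is a binary tree with $32$ leaves and a non-constant rank function for which $\tau<\omega$.
\end{prop}

We have no formula for $\tau$ for a general non-constant function.

The upper bounds are proved in Section~\ref{sec_cont}. The proofs of Theorems~\ref{thm_trees} and~\ref{thm_perfect} are completed in Sections~\ref{sec_trees} and~\ref{sec_perfect}, and Proposition~\ref{prop_counter} is proved in Section~\ref{sec_counter}. Arguments with three branches are classical for the path-width of trees \cite{EST} and were used for tensor formats in \cite{Bu}. The main new step, Lemma~\ref{lem_vertex}, relies on the known link between matroid intersection and spaces spanned by rank one matrices \cite{Ed,Lo}. Signed binary expansions appear in a related isoperimetric problem for trees in \cite{CDR}.

\section{Definitions}

All trees are full binary trees. The following description of $\TNS_{\Tr,r}$ is \cite[Prop.~2.6]{BBM}.

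\begin{df}
A subspace $U\subset V_{\dn v}$ is \emph{admissible} if $\dim U\le r$ and either $v$ is a leaf, or $U\subset U_1\otimes U_2$ for admissible subspaces $U_1,U_2$ at the children of $v$. A tensor belongs to $\TNS_{\Tr,r}$ exactly when it lies in an admissible subspace at the root.
\end{df}

Since $\rk_At=\rk_{\LL\setminus A}t$, the position of the root does not matter. Except when discussing perfect trees, we erase the root and merge its two edges, keeping the smaller capacity. All inner vertices then have degree three.

\begin{df}
A \emph{side} is the set of leaves of one of the two components left after deleting an edge (a DOAD set, in the terminology of \cite{BBM}). For a side $X$, the numbers $\tau(X)$ and $\omega(X)$ refer to this component, viewed as a binary tree. Both equal $1$ for a single leaf.
\end{df}

\begin{df}
A \emph{cut} for $A\subset\LL$ is a set of edges separating $A$ from $\LL\setminus A$. Its \emph{capacity} is the product of the capacities of its edges. We put $\rho(A)=\max\{\rk_At:t\in\TNS_{\Tr,r}\}$.
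\end{df}

We have $\TNS_{\Tr,r}\subset\TT_\sigma(r_1,\dots,r_{n-1})$ if and only if $\rho(A_j)\le r_j$ for all $j$. Hence
\[
 \tau(\Tr)=\min_\sigma\max_j\rho(A_j).
\]
The variety $\TNS_{\Tr,r}$ is irreducible \cite[Prop.~2.7]{BBM}, so a general tensor attains all the numbers $\rho(A)$ at once.

We use two standard facts. First, every cut bounds the flattening rank: $\rho(A)\le\kappa(A)$, see \cite[Cor.~3.7]{CFS} or \cite{Bu}. In particular $\tau\le\omega$. Second,
\begin{equation}\label{eq_sub}
 \rk_{A\sqcup B}t\le\rk_At\cdot\rk_Bt,\qquad
 \rk_{A\setminus B}t\le\rk_At\cdot\rk_Bt\quad\text{if }B\subset A.
\end{equation}
The first inequality holds because the image of the flattening in $V_A\otimes V_B$ lies in the tensor product of the images in $V_A$ and $V_B$. The second follows by taking complements.

\section{Containments in tensor train varieties}\label{sec_cont}

We begin with the construction of efficient orderings for an arbitrary tree.

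\begin{prop}\label{prop_upper}
Let $n\ge3$ and suppose $s_v\le R$ for every inner vertex $v$. If $R\ge r^2$, suppose also that every inner vertex has a branch $B$ with $\omega(B)\le R/r$. Then $\omega(\Tr)\le R$.
\end{prop}

\begin{proof}
Assume that $\omega(\Tr)>R$. Call a side $X$ \emph{thin} if $\omega(X)\le R/r$. Call it \emph{good} if it has an ordering all of whose initial segments $A$, including $X$, satisfy $\kappa(A)\le R$. Here $\kappa$ is computed in the whole tree.

\emph{Step 1: the two sides of an edge are not both good.} Otherwise the ordering of one side, followed by the reversed ordering of the other, shows that $\omega(\Tr)\le R$.

\emph{Step 2: if $B$ is a good branch at $v$ and $B'$ is another branch at $v$ which is thin, then $B\cup B'$ is good.} Follow the ordering of $B$ by an optimal ordering of $B'$. For an initial segment $A'$ of $B'$, remove a cut for $A'$ in the tree of $B'$, of capacity at most $R/r$. The leaves of $B'$ still connected to $v$ lie either all in $A'$ or all outside $A'$. In the first case remove also the edge from $v$ towards the third branch, and in the second case the edge from $v$ towards $B$. This gives a cut for $B\cup A'$ of capacity at most $R$.

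\emph{Step 3: $R\ge r$, and at every inner vertex $v$ either some branch is thin or the union of some two branches is good.} For $R\ge r^2$ this is the hypothesis, so let $R<r^2$. Choose $\LL=A\sqcup\{p\}\sqcup C$ with $\xi_v(A),\xi_v(C)\le R$. Order $\LL$ by listing $A$, then $p$, then $C$. At most one factor of $\xi_v(A)$ equals $r$, so one of the following holds:
\[
 \text{(a) }\ d(A)\le R,\qquad\qquad\text{(b) }\ r\,d(A\setminus B)\le R\ \text{ for some branch }B.
\]
The same is true for $C$. Every initial segment is contained in $A$ or has its complement contained in $C$. So if (a) held for both $A$ and $C$, cutting at the leaves would give $\omega(\Tr)\le R$. By symmetry we may assume that (b) holds for $C$, with a branch $B$. In particular $R\ge r$.

If (a) holds for $A$, then $\LL\setminus B$ is good in the induced ordering. Indeed, an initial segment of $\LL\setminus B$ is either contained in $A$, or is obtained from $\LL\setminus B$ by omitting some leaves of $C\setminus B$. In the latter case we cut off these leaves and the branch $B$.

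If (b) holds for $A$, with a branch $B'$, choose a branch $B''$ different from $B$ and $B'$. Then $d(A\cap B'')$ and $d(C\cap B'')$ are at most $R/r$, so the induced ordering shows that $B''$ is thin.

\emph{Step 4.} By Step 1 there is a side which is not good. Let $X$ be a minimal one. Single leaves are good because $R\ge r$, so $X=B_1\cup B_2$ for two branches at some vertex $v$, and both $B_1$ and $B_2$ are good. By Step 1 their complements are not good. Hence no union of two branches at $v$ is good. By Step 3 some branch at $v$ is thin. It differs from at least one of $B_1,B_2$, and Step 2 gives a contradiction.
\end{proof}

We now turn to the perfect tree with $\dim V_\ell=d$. A vertex has \emph{height} $h$ if it has $2^h$ descendant leaves. Note that $c_h\le c_{h+1}\le c_h^2$, and that $c_h=r$ exactly when $h\ge h_0$. Directly from the definition,
\begin{equation}\label{eq_N}
 N(-j)=N(j),\qquad N(i+j)\le N(i)N(j),\qquad N(2^h)\le c_h,\qquad N(j)\le d^{|j|}.
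\end{equation}

\begin{lemma}\label{lem_N}
If $h\ge1$ and $2^{h-1}\le j\le2^h$, then
\[
 N(j)=\min\bigl(c_{h-1}N(j-2^{h-1}),\ c_hN(2^h-j)\bigr)\qquad\text{and}\qquad N(j)\ge N(2^h-j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_N}, $N(j)$ is at most the minimum. Take an optimal expansion of $j$ with as few terms as possible. Its exponents are distinct, since two terms with equal exponents can be cancelled or merged at no extra cost. So the leading term $2^H$ has a plus sign. The term $-2^{H-1}$ does not occur, since it could be merged with $2^H$. Therefore $2^{H-1}<j<2^{H+1}$, and $H\in\{h-1,h\}$. Removing the leading term proves the formula. Both entries of the minimum are at least $N(2^h-j)$, by \eqref{eq_N}.
\end{proof}

\begin{prop}\label{prop_standard}
Let $t\in\HF(r,k)$, and let $S$ consist of the first $j$ or the last $j$ leaves of some $\dn v$, in the left to right ordering. Then $\rk_St\le N(j)$.
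\end{prop}

\begin{proof}
If $u$ has height $h$, then $\rk_{\dn u}t\le c_h$. As $N(0)=1$ and $N(1)=c_0$, this settles $j\le1$. Let $2^{h-1}<j\le2^h$ with $h\ge1$. We may assume that $v$ has height $h$. Then $S$ consists of the leaves of one child of $v$ together with the first or last $j-2^{h-1}$ leaves of the other. It is also obtained from $\dn v$ by removing its last or first $2^h-j$ leaves. The claim follows from \eqref{eq_sub}, induction on $j$ and Lemma~\ref{lem_N}.
\end{proof}

\section{The Hackbusch conjecture for arbitrary trees}\label{sec_trees}

To prove lower bounds we must exhibit tensors with large flattenings. When $\dim V_\ell\ge r$, products of matrices supported on pairs of leaves suffice. For small dimensions, the ranks passing through a vertex need not divide one another, and such products lose a rounding factor. The next lemma avoids this loss. It uses the matroid intersection theorem of Edmonds \cite{Ed}: for two matroids on a finite set $E$, with rank functions $\mathrm r_1$ and $\mathrm r_2$, the largest size of a common independent set is $\min_{S\subset E}\bigl(\mathrm r_1(S)+\mathrm r_2(E\setminus S)\bigr)$.

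\begin{lemma}\label{lem_vertex}
For every inner vertex $v$ and every $A\subset\LL$,
\[
 \rho(A)\ge\min\bigl(\xi_v(A),\xi_v(\LL\setminus A)\bigr).
\]
\end{lemma}

\begin{proof}
For each branch $B_i$ at $v$, choose general simple tensors
\[
 u_{i,1},\dots,u_{i,r}\in V_{B_i\cap A},\qquad w_{i,1},\dots,w_{i,r}\in V_{B_i\setminus A},
\]
where $V_\emptyset=\CC$. Simple tensors form an irreducible variety which spans the ambient space. Hence any $x_i=\min(r,d(B_i\cap A))$ of the tensors $u_{i,a}$ are linearly independent. For $e=(a_1,a_2,a_3)$ in $E=\{1,\dots,r\}^3$ put
\[
 u_e=u_{1,a_1}\otimes u_{2,a_2}\otimes u_{3,a_3}\in V_A,\qquad
 w_e=w_{1,a_1}\otimes w_{2,a_2}\otimes w_{3,a_3}\in V_{\LL\setminus A}.
\]
Let $\mathrm r_1(S)$ and $\mathrm r_2(S)$ be the dimensions of the spans of $(u_e)_{e\in S}$ and $(w_e)_{e\in S}$.

Choose independently and uniformly subsets $I_i\subset\{1,\dots,r\}$ of size $x_i$. The vectors $u_e$ with $e\in I_1\times I_2\times I_3$ are linearly independent, and each $e$ lies in this box with probability $x_1x_2x_3/r^3=\xi_v(A)/|E|$. Taking the expected size of its intersection with $S$, we get $\mathrm r_1(S)\ge\xi_v(A)|S|/|E|$. The same argument applies to $\mathrm r_2$, so
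\[
 \mathrm r_1(S)+\mathrm r_2(E\setminus S)\ge\frac{|S|}{|E|}\,\xi_v(A)+\frac{|E\setminus S|}{|E|}\,\xi_v(\LL\setminus A)\ge\min\bigl(\xi_v(A),\xi_v(\LL\setminus A)\bigr).
\]
By Edmonds' theorem there is $I\subset E$, of at least this size, such that both $(u_e)_{e\in I}$ and $(w_e)_{e\in I}$ are independent. Then $t=\sum_{e\in I}u_e\otimes w_e$ has $\rk_At=|I|$.

It remains to check that $t\in\TNS_{\Tr,r}$. Every edge has a side $X$ contained in some $B_i$. Grouping the terms according to $a_i$ gives $t=\sum_{a=1}^r(u_{i,a}\otimes w_{i,a})\otimes t_a$ with $t_a\in V_{\LL\setminus B_i}$. The first factors are simple tensors, so $\rk_Xt\le r$.
\end{proof}

\begin{lemma}\label{lem_lower}
For every inner vertex $v$ we have $\tau(\Tr)\ge s_v$ and $\tau(\Tr)\ge\beta_v\min(\beta_v,r)$.
\end{lemma}

\begin{proof}
Fix an ordering with initial segments $\emptyset=A_0\subset\dots\subset A_n$. For the first claim we may assume $s_v>1$. Since $\xi_v(A_0)=1$ and $\xi_v(A_n)\ge s_v$, there is $j$ with $\xi_v(A_{j-1})<s_v\le\xi_v(A_j)$. The definition of $s_v$, applied to the sets $A_{j-1}$ and $\LL\setminus A_j$, gives $\xi_v(\LL\setminus A_j)\ge s_v$. By Lemma~\ref{lem_vertex}, $\rho(A_j)\ge s_v$.

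For the second claim, apply the definition of $\tau(B_i)$ to the induced ordering of $B_i$. We obtain an index $j_i$ and a tensor $t_i\in V_{B_i}$, of rank at most $r$ along each edge of the tree of $B_i$, with $\rk_{A_{j_i}\cap B_i}t_i\ge\beta_v$. Number the branches so that $j_1\le j_2\le j_3$, and put $A=A_{j_2}$. The existence of $t_1$ and $t_3$ shows that $V_{B_1\cap A}$ and $V_{B_3\setminus A}$ have dimension at least $\beta_v$. So there is $t'\in V_{B_1\cup B_3}$ which is a sum of $\min(\beta_v,r)$ simple tensors and satisfies $\rk_{A\setminus B_2}t'=\min(\beta_v,r)$. All flattenings of $t'$ have rank at most $r$. Since every edge has a side inside one branch, $t=t_2\otimes t'$ lies in $\TNS_{\Tr,r}$. Finally, $\rk_At\ge\beta_v\min(\beta_v,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_trees}]
We use induction on $n$. For $n=1$ both $\tau$ and $\omega$ equal $1$, and for $n=2$ both equal the smaller of the two numbers $d_\ell$. Let $n\ge3$, and let $R$ be the right hand side of \eqref{eq_rec}. By Lemma~\ref{lem_lower}, $R\le\tau(\Tr)\le\omega(\Tr)$.

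Suppose $R\ge r^2$. Then $\beta_v\le R/r$ for every $v$, because either $\beta_v<r$ or $r\beta_v\le R$. By induction, the branch $B$ attaining $\beta_v$ has $\omega(B)=\tau(B)\le R/r$. So Proposition~\ref{prop_upper} applies for every value of $R$, and $\omega(\Tr)\le R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_large}]
For $n\ge2$ we have $\tau(\Tr)\ge r$, since $\rho(\{\ell\})=r$ for every leaf. Let $n\ge3$. If some branch at $v$ is a single leaf, take it as $p$ and take the other two branches as $A$ and $C$. This gives $s_v\le r=r\beta_v$. Otherwise $\beta_v\ge r$, and taking $C=B_3$ gives $s_v\le r^2\le r\beta_v$. Hence \eqref{eq_rec} becomes $\tau(\Tr)=r\max_v\beta_v$, which is the recursion for $e$. It implies, by induction on $q\ge1$, that a tree with $n$ leaves and $e\ge q$ exists if and only if $n\ge2\cdot3^{q-1}$.
\end{proof}

\section{The Hackbusch conjecture for all TT ranks}\label{sec_perfect}

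Here the tree is perfect, $\dim V_\ell=d\ge2$ and $r\ge2$. We must bound $\rho(A)$ from below in terms of $|A|$ alone. For $d\ge r$ one could use the cut formula of \cite{Bu}, since a cut for $A$ yields a signed binary expansion of $|A|$ or $n-|A|$. In general we construct the tensor by induction, recording how much rank each subtree can pass to its parent.

\begin{df}
Fix $A\subset\LL$, and let $X=\dn v$. We say that $X$ \emph{emits} $(\mu,x)$ if an admissible subspace of $V_X$ contains tensors $t_1,\dots,t_x$ such that, for suitable linear maps
\[
 V_{X\cap A}\to\CC^x\otimes\CC^\mu,\qquad V_{X\setminus A}\to\CC^\mu,
\]
the image of $t_\alpha$ is $e_\alpha\otimes\sum_{i=1}^\mu e_i\otimes e_i$ for every $\alpha$. We say that $X$ \emph{absorbs} $(\mu,x)$ if the same holds with $A$ replaced by its complement.
\end{df}

The $t_\alpha$ are linearly independent, so $x\le r$. Emitting $(\mu,1)$ means that an admissible subspace contains a tensor $t$ with $\rk_{X\cap A}t\ge\mu$.

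\begin{lemma}\label{lem_rules}
Let $X=\dn v$, where $v$ has height $h$, and let $j=|X\cap A|$.
\begin{enumerate}
\item If $h\le h_0$ and $q=\min(j,2^h-j)$, then $X$ emits $(d^q,x)$ for all $1\le x\le\min(r,d^{j-q})$.
\item Let $X_1,X_2$ be the sets of leaves of the children of $v$. If $X_i$ emits $(\mu_i,x_i)$ for $i=1,2$, then $X$ emits $(\mu_1\mu_2,\min(r,x_1x_2))$.
\item If $X_1$ emits $(\mu_1,x)$ and $X_2$ absorbs $(\mu_2,y)$, then $X$ emits $(\mu_1\mu_2\min(x,y),1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the full spaces at the vertices below $v$ have dimension less than $r$. So every subspace of $V_X$ of dimension at most $r$ is admissible. It suffices to note that $\dim V_{X\cap A}\ge xd^q$ and $\dim V_{X\setminus A}\ge d^q$. In (2) and (3), let $t_\alpha$ and $t'_\gamma$ be the given tensors for $X_1$ and $X_2$. For (2) take $\min(r,x_1x_2)$ of the products $t_\alpha\otimes t'_\gamma$. For (3) take $\sum_{\alpha\le\min(x,y)}t_\alpha\otimes t'_\alpha$.
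\end{proof}

For $0\le j\le2^h$, the ratio $N(j)/N(2^h-j)$ lies between $1/r$ and $r$, by \eqref{eq_N}. We call $j$ \emph{$h$-critical} if this ratio lies strictly between $1$ and $r$. Such values are the only difficult case of the induction.

\begin{lemma}\label{lem_critical}
Let $h\ge h_0$ and let $j$ be $h$-critical. Then $h\ge1$, $j>2^{h-1}$ and $N(j)=c_{h-1}N(j-2^{h-1})$. If $h>h_0$, then moreover $2^h-j$ is $(h-1)$-critical.
\end{lemma}

\begin{proof}
If $h=h_0=0$, the only ratios are $r$ and $1/r$. So $h\ge1$. The inequality in Lemma~\ref{lem_N} excludes $j\le2^{h-1}$. As $N(j)<rN(2^h-j)$, the first entry of the minimum in that lemma is attained. If $h>h_0$, then $c_{h-1}=r$, so
\[
 \frac{N(2^h-j)}{N(j-2^{h-1})}=r\,\frac{N(2^h-j)}{N(j)},
\]
which lies strictly between $1$ and $r$.
\end{proof}

\begin{prop}\label{prop_induction}
Let $X$ be the set of leaves of a vertex, and put $a=N(|X\cap A|)$ and $b=N(|X\setminus A|)$. Then:
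\begin{enumerate}
\item[(i)] $X$ emits some $(\mu,x)$ with $\mu x\ge a$;
\item[(ii)] $X$ absorbs some $(\mu,y)$ with $\mu y\ge b$;
\item[(iii)] $X$ emits some $(\mu,1)$ with $\mu\ge\min(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the height, for all $A$ at once. Statement (ii) is (i) for the complement of $A$, so we prove only (i) and (iii). Put $j=|X\cap A|$. For heights at most $h_0$ we use Lemma~\ref{lem_rules}(1), since \eqref{eq_N} gives $\min(rd^q,d^j)\ge a$ and $d^q\ge\min(a,b)$.

Now let $X=X_1\sqcup X_2$, where the children have height $h\ge h_0$. Define $j_i,a_i,b_i$ for $X_i$ in the same way. By \eqref{eq_N},
\[
 a\le a_1a_2,\qquad a\le rb_1b_2,\qquad b\le b_1b_2.
\]

\emph{Proof of} (i). Combine (i) for one child with (iii) for the other, using Lemma~\ref{lem_rules}(2). This achieves $\mu x\ge a_1\min(a_2,b_2)$, and symmetrically $\mu x\ge a_2\min(a_1,b_1)$. If $a_i\le b_i$ for some $i$, one of these numbers is $a_1a_2\ge a$. Otherwise they are $a_1b_2$ and $a_2b_1$. If $a_i=rb_i$ for some $i$, one of them is $rb_1b_2\ge a$. It remains to treat the case where $j_1$ and $j_2$ are both $h$-critical.

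If $h>h_0$, Lemma~\ref{lem_critical} gives $a_i=rN(j_i-2^{h-1})$. In particular $N(j_2-2^{h-1})=a_2/r<b_2$. Since $j=2^h+(j_1-2^{h-1})+(j_2-2^{h-1})$, we get
\[
 a\le r\,N(j_1-2^{h-1})\,N(j_2-2^{h-1})\le a_1b_2,
\]
as required.

If $h=h_0$, then $j_i>m/2$. Put $q_i=m-j_i$. Parts (1) and (2) of Lemma~\ref{lem_rules} achieve
\[
 \mu x=d^{q_1+q_2}\min\bigl(r,d^{j-q_1-q_2}\bigr)=\min\bigl(rd^{q_1+q_2},d^j\bigr).
\]
This is at least $a$, because $j=2m-q_1-q_2$.

\emph{Proof of} (iii). Combining (iii) for both children achieves
\begin{equation}\label{eq_product}
 \mu\ge\min(a_1,b_1)\min(a_2,b_2).
\end{equation}
This suffices if $a_i\le b_i$ for both $i$, or if $b_i\le a_i$ for both $i$. So we may assume that $b_1<a_1$ and $a_2<b_2$. Apply Lemma~\ref{lem_rules}(3) to (i) for $X_1$ and (ii) for $X_2$. It achieves
\[
 \mu=\frac{\mu_1x\cdot\mu_2y}{\max(x,y)}\ge\frac{a_1b_2}{r}.
\]
This is $b_1b_2\ge b$ if $a_1=rb_1$, and it is $a_1a_2\ge a$ if $b_2=ra_2$. It remains to treat the case where $j_1$ and $2^h-j_2$ are both $h$-critical.

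If $h>h_0$, then $2^h-j_1$ and $j_2$ are $(h-1)$-critical. A second application of Lemma~\ref{lem_critical} gives $h\ge2$ and
\[
 b_1=c_{h-2}N(i_1),\quad a_2=c_{h-2}N(i_2),\qquad\text{where } i_1=2^h-j_1-2^{h-2},\quad i_2=j_2-2^{h-2}.
\]
We have $j=2^h-i_1+i_2$ and $c_{h-2}^2\ge c_{h-1}=r$. Hence $a\le rN(i_1)N(i_2)\le b_1a_2$, and \eqref{eq_product} suffices.

If $h=h_0$, then $j_1>m/2>j_2$. Put $q_1=m-j_1$. We apply Lemma~\ref{lem_rules}(1) to $X_1$ with the set $A$, and to $X_2$ with its complement. Then Lemma~\ref{lem_rules}(3) achieves
\[
 \mu=d^{q_1+j_2}\min\bigl(r,d^{j_1-q_1},d^{m-2j_2}\bigr)=\min\bigl(rd^{q_1+j_2},d^j,d^{2m-j}\bigr).
\]
The first two entries are at least $a$, as $j=m-q_1+j_2$, and the third is at least $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_perfect}]
By Proposition~\ref{prop_induction}(iii) at the root, every set $A$ of $j$ leaves has $\rho(A)\ge\min(N(j),N(n-j))$. By Proposition~\ref{prop_standard}, equality holds for the first $j$ leaves. By Lemma~\ref{lem_N}, this minimum equals $N(\min(j,n-j))$.
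\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_formula}]
We must compute $M_k=\max_{0\le j\le2^k}\min(N(j),N(2^k-j))$. We have $M_0=1$, and $M_k=\max_{0\le j\le2^{k-1}}N(j)$ for $k\ge1$. Lemma~\ref{lem_N} gives, by induction, $N(j)=d^j$ for $0\le j\le m/2$, and then $N(j)=\min(d^j,rd^{m-j})$ for $0\le j\le m$. This proves the formulas for $k\le h_0+1$. For $k\ge h_0+2$ and $0\le i\le2^{k-2}$, the same lemma and \eqref{eq_N} give
\[
 N(2^{k-2}+i)=r\min\bigl(N(i),N(2^{k-2}-i)\bigr)\ge N(i).
\]
Hence $M_k=rM_{k-2}$.
\end{proof}

\section{Limits of the min-cut formula}\label{sec_counter}

Both examples in this section rest on a linear relation that persists along a path. For two inner vertices, rank defects of this kind are analysed in \cite{GLS}.

\begin{lemma}\label{lem_defect}
Let $w\ge2$, $p$ and $q$ be positive integers with $(w^2-1)p<w^2q$. Let $P_1,Q_1,\dots,P_g,Q_g$ be disjoint sets of leaves, where $g\ge1$. Suppose that for all $i\le g$,
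\[
 \rk_{P_i}t\le p,\qquad\rk_{Q_i}t\le q,\qquad\rk_{P_1\cup Q_1\cup\dots\cup P_i\cup Q_i}t\le w.
\]
Then $\rk_{P_1\cup\dots\cup P_g}t<wq^g$.
\end{lemma}

\begin{proof}
We may replace $V_{P_i}$ by $\CC^p$ and $V_{Q_i}$ by $\CC^q$. The image $S_i$ of the flattening of $t$ in $(\CC^p\otimes\CC^q)^{\otimes i}$ is spanned by $w$ tensors $M^i_1,\dots,M^i_w$. We view them as maps from $Y_i=((\CC^q)^*)^{\otimes i}$ to $(\CC^p)^{\otimes i}$, and define
\[
 F_i\colon Y_i^{\oplus w}\to(\CC^p)^{\otimes i},\qquad(y_1,\dots,y_w)\mapsto\sum_\alpha M^i_\alpha y_\alpha.
\]
The image of the flattening of $t$ in $V_{P_1\cup\dots\cup P_g}$ lies in the image of $F_g$. So it is enough to show that no $F_i$ is injective.

For $i=1$ this holds because $p<wq$. Let $(y_\alpha)$ be a non-zero element of $\ker F_{i-1}$. The $y_\alpha$ span a space $\Phi$ of dimension $\varphi$, with $1\le\varphi\le w$, and $\Psi=F_{i-1}(\Phi^{\oplus w})$ has dimension at most $w\varphi-1$. Since $S_i\subset S_{i-1}\otimes\CC^p\otimes\CC^q$, the map $F_i$ sends $(\Phi\otimes(\CC^q)^*)^{\oplus w}$ into $\Psi\otimes\CC^p$. The hypothesis gives $(w\varphi-1)p<w\varphi q$, so $F_i$ has a non-zero kernel.
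\end{proof}

First we show that Theorem~\ref{thm_trees} does not come from an equality $\rho=\kappa$.

\begin{exm}\label{ex}
Let $r=3$. Let $H$ be a train track tree whose leaves, from the bottom to the root, have dimensions $2,3,2,2,3,2,3,2,2,3,2,3,2$. Form a tree by joining copies $H_1,\dots,H_{22}$ one after another, and finally one more leaf $z$ of dimension $3$. Let $A$ be the set of all leaves of dimension $2$. Lemma~\ref{lem_defect}, with $(w,p,q)=(3,256,243)$, gives $\rho(A)<3\cdot243^{22}$.

On the other hand, let each leaf of $H$ of dimension $2$ send a flow $\log2$, and let each leaf of dimension $3$ receive $\log3$, with the excess $\log(256/243)$ leaving at the root. The flow through each inner edge has absolute value at most $\log3$. So a cut for $A$ has capacity at least $243$ inside each $H_i$, and at least $256$ if the root of $H_i$ is separated from $A$. A cut containing an edge outside all the $H_i$ therefore has capacity at least $3\cdot243^{22}$. Any other cut leaves all the roots connected to $z$, and has capacity at least $256^{22}>3\cdot243^{22}$. Thus $\rho(A)<\kappa(A)$.
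\end{exm}

With a non-constant rank function, such a defect can be placed at the bottleneck of an optimal ordering.

\begin{proof}[Proof of Proposition~\ref{prop_counter}]
Put $R=2\cdot4^8$. Take a path $v_1,\dots,v_8$, called the spine, whose edges have capacity $2$. Attach to $v_i$ two cherries (pairs of sibling leaves) $P_i$ and $Q_i$, by edges of capacities $5$ and $4$ respectively. Their four leaves have dimension $4^{9-i}$, which is also the capacity of the edges at these leaves. These six edges form \emph{level $i$}, and each has capacity at least $4$. To make the tree binary, split each vertex of degree four by a new edge of capacity $R$. No cut of capacity less than $R$ uses the new edges, so we ignore them. We prove that $\tau<R\le\omega$.

\emph{The bound $\tau<R$.} Use the ordering $P_1,\dots,P_8,Q_8,\dots,Q_1$. By Lemma~\ref{lem_defect} with $(w,p,q)=(2,5,4)$, the rank along $P_1\cup\dots\cup P_i$ is less than $2\cdot4^i$ for $1\le i\le7$, and this is trivial for $i=0$. By \eqref{eq_sub}, after adding one leaf of $P_{i+1}$ it is less than $2\cdot4^i\cdot4^{8-i}=R$. Every other proper initial segment has complement $Q_1\cup\dots\cup Q_i$, or $Q_1\cup\dots\cup Q_{i-1}$ together with one leaf of $Q_i$. Its rank is at most $4^8$.

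\emph{The bound $\omega\ge R$.} Suppose all initial segments of some ordering have $\kappa<R$. Let $D_i$ be the set of leaves at levels $i,\dots,8$. We claim that in the induced ordering of $D_i$, one of the cherries $P_i,Q_i$ comes first and the other comes last.

Assume the claim for the levels below $i$, and let $A$ be an initial segment containing exactly one leaf of $P_i$. For each $h<i$, the set $A$ contains one of $P_h,Q_h$ and is disjoint from the other. So a cut for $A$ contains an edge at each level $h<i$ and an edge at a leaf of $P_i$. These contribute at least $4^{i-1}\cdot4^{9-i}=R/2$. If $A$ separated two leaves of $D_i\setminus P_i$, the cut would need one more edge, and its capacity would be at least $R$. So every such $A$ contains all or none of $D_i\setminus P_i$. As this set has at least two elements, $P_i$ comes first or last in $D_i$. The same holds for $Q_i$, which proves the claim.

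Reversing the ordering if necessary, we may assume that $P_h$ comes first for at least four of the levels $h\le7$. Let $A$ be the initial segment ending with the first leaf of $D_8$. A cut for $A$ contains an edge at a leaf of the first cherry of level $8$, and an edge at each level $h\le7$. These contribute at least $4^8=R/2$, and the capacity is less than $R$, so there are no further edges. Hence the spine remains connected to the last cherry of level $8$, which lies outside $A$. The cut must then separate the first cherry of each level $h\le7$ from the spine. Its capacity is at least $4\cdot5^4\cdot4^3=160000>131072=R$, a contradiction.
\end{proof}

\end{document}
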